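\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Alc}{\mathfrak A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Conjugacy Classes and Involutions]{Products of Conjugacy Classes and Involutions in Compact Lie Groups}
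\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when prescribed conjugacy classes of a compact Lie group are realized by the consecutive products of a cycle of involutions of prescribed types. This extends a theorem of Falbel and Wentworth from Lagrangian involutions of $\C^n$ to all involutions in all compact groups. The proof establishes a real convexity theorem conjectured by Schaffhauser. As a consequence we obtain the triangle inequalities of compact symmetric spaces, and in particular answer a question of Klyachko on the angles between three subspaces.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\ell\geq 3$ and let
$$
\Gamma_\ell=\langle \gamma_1,\ldots,\gamma_\ell:\gamma_1\cdots\gamma_\ell=1\rangle
$$
be the fundamental group of a sphere with $\ell$ punctures. Conjugacy classes $C_1,\ldots,C_\ell$ are \emph{realized} by a representation $\rho$ of $\Gamma_\ell$ if $\rho(\gamma_s)\in C_s$ for all $s$. For $U(n)$, and for any compact simply connected group, the classes that can be realized are described by affine inequalities \cite{AW,Be,MW,TW}. Falbel and Wentworth \cite{FW} proved that classes realized in $U(n)$ are always realized by a representation $\gamma_s\mapsto\sigma_s\sigma_{s+1}$, where the $\sigma_s$ are reflections in Lagrangian subspaces of $\C^n$. Schaffhauser \cite{S2,S3} extended this to compact connected groups with an involution of \emph{maximal rank}, meaning one that inverts a maximal torus. That hypothesis fails for most symmetric spaces, for instance for all complex Grassmannians other than $\C P^1$.

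Here we place no condition on the involutions, and we allow their type to vary with $s$. Let $G$ be a Lie group with identity component $U$. Conjugacy will always mean conjugacy under $U$, and an \emph{involution} is an element $\sigma\in G$ with $\sigma^2=1$. Let $X_1,\ldots,X_\ell$ be conjugacy classes of involutions, with indices read mod $\ell$. A \emph{polygon} of type $X=(X_s)$ is a point $(\sigma_1,\ldots,\sigma_\ell)$ of $X_1\times\cdots\times X_\ell$. The associated representation $\gamma_s\mapsto\sigma_s\sigma_{s+1}$ is said to be \emph{decomposable of type $X$}.

When $\pi_1(U)\neq1$ a topological condition appears. Suppose that pairs $(a_s,b_s)\in X_s\times X_{s+1}$ satisfy $a_1b_1\cdots a_\ell b_\ell=1$. If $b_s(t)$, $0\le t\le 1$, is a path in $X_{s+1}$ from $b_s$ to $a_{s+1}$, then
\begin{equation}\label{E:loop}
t\longmapsto a_1b_1(t)\,a_2b_2(t)\cdots a_\ell b_\ell(t)
\end{equation}
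is a loop in $U$ based at $1$. We call the pairs \emph{unobstructed} if this loop is contractible for some choice of paths. Our main result is the following.

\begin{mainthm}[cf.\ Section \ref{S:proof}]\label{T:main}
Let $G$ be a compact Lie group, and let $X_1,\ldots,X_\ell$ be any conjugacy classes of involutions in $G$.
\begin{enumerate}
\item Suppose $U$ is simply connected. Classes $C_1,\ldots,C_\ell$ are realized by a decomposable representation of type $X$ if and only if they are realized by some representation and $C_s\subset X_sX_{s+1}$ for all $s$.
\item Let $U$ be arbitrary, and let $O_s\subset X_s\times X_{s+1}$ be $U$-orbits. There is a polygon with $(\sigma_s,\sigma_{s+1})\in O_s$ for all $s$ if and only if there are unobstructed pairs $(a_s,b_s)\in O_s$ with $a_1b_1\cdots a_\ell b_\ell=1$.
\end{enumerate}
\end{mainthm}

In maximal rank the obstruction vanishes, and one recovers the theorem of \cite{FW} (Remark \ref{R:FW}). The obstruction cannot be omitted in general, and part (1) is false for noncompact groups (Section \ref{S:sharp}).

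We also control irreducibility. Call $\rho$ \emph{irreducible} if its centralizer in $U$ is central in $U$. The conjugacy classes of irreducible representations realizing $C=(C_s)$ form a symplectic manifold $\Rep^{irr.}_C$.

\begin{mainthm}[cf.\ Section \ref{S:irr}]\label{T:irr}
Suppose $U$ is compact and simply connected, and $C_s\subset X_sX_{s+1}$ for all $s$. If $\Rep^{irr.}_C\neq\emptyset$, then the irreducible decomposable representations of type $X$ form a nonempty, closed, embedded Lagrangian submanifold of $\Rep^{irr.}_C$.
\end{mainthm}

Both theorems rest on a statement about group-valued moment maps. Let $(M,\omega,\mu:M\to G)$ be a quasi-Hamiltonian $U$-space (see Section \ref{S:qham}), and let $\sigma\in G$ be an involution. A \emph{real structure} on $M$ over $\sigma$ is a smooth involution $\beta$ of $M$ such that
\begin{equation}\label{E:real}
\beta^*\omega=-\omega\ ,\qquad \beta(u\cdot m)=(\sigma u\sigma)\cdot\beta(m)\ ,\qquad \mu(\beta(m))=\sigma\mu(m)^{-1}\sigma\ .
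\end{equation}

\begin{mainthm}[cf.\ Section \ref{S:convexity}]\label{T:convex}
Suppose $U$ is compact and simply connected, $M$ is compact and connected, and $\beta$ is a real structure over $\sigma$. Let $L$ be a connected component of the fixed set $M^\beta$, and let $Q$ be the component of $\{g\in G:\sigma g\sigma=g^{-1}\}$ containing $\mu(L)$. Then
$$
\mu(L)=\mu(M)\cap Q\ ,
$$
and the image of this set in the alcove is a convex polytope.
\end{mainthm}

For $U$-valued moment maps and the component $Q$ containing $1$, this was conjectured by Schaffhauser \cite[\S3.1]{S2}, who proved it when $\sigma$ has maximal rank. It is the multiplicative counterpart of the theorem of O'Shea and Sjamaar \cite{OS}.

The proof in \cite{FW} is an induction over walls and chambers, and the one in \cite{S2} reduces to a torus action. We argue instead by minimizing, over $L$, the distance to a given conjugacy class. Section \ref{S:classes} recalls the known convexity results. In Section \ref{S:decomposable} we show that the shortest path to the class can be taken inside $Q$, and we identify polygons with real points of a product of conjugacy classes. In Section \ref{S:deformation} we show that a minimum on $L$ is a minimum on all of $M$. The comparison of Hessians used there goes back to Duistermaat \cite{D}, and the use of a distance function to Kirwan \cite{Ki}. Section \ref{S:proof} passes to arbitrary compact groups.

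Theorem \ref{T:main} has a metric interpretation. Let $U$ be compact and simply connected, let $K$ be the fixed group of an involutive automorphism, and let $\fa$ be a Cartan subspace for the symmetric space $U/K$. Up to the action of $U$, a pair of points of $U/K$ is determined by a vector valued distance in $\Alc\cap\fa$, where $\Alc$ is a suitably placed alcove of $U$ (Corollary \ref{C:pairs}). Let $\Delta_\ell(U)\subset\Alc^\ell$ be the polytope of classes realized by representations in $U$.

\begin{mainthm}[cf.\ Section \ref{S:proof}]\label{T:sym}
The set of vector valued side lengths of closed $\ell$-gons in $U/K$ is the convex polytope $\Delta_\ell(U)\cap\fa^\ell$.
\end{mainthm}

So the inequalities of Teleman and Woodward \cite{TW}, restricted to $\fa^\ell$, are a complete set of polygon inequalities for $U/K$. We do not claim that the restricted list is irredundant. The flat and noncompact analogues are in \cite{OS,EL,KLM}. The case of complex Grassmannians was posed as an open problem by Klyachko \cite[\S5.2]{Kl}. We spell it out in Section \ref{S:examples}, and use it to settle the case of $SU(n)$ left open in Pawlowski's recent work on products of double cosets \cite{P}.

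\section{Representations and Conjugacy Classes}\label{S:classes}

\subsection{The space of conjugacy classes}

In Sections \ref{S:classes}--\ref{S:deformation}, $G$ is a Lie group whose identity component $U$ is compact and simply connected. It may have infinitely many components. We fix an $\Ad(G)$-invariant inner product on the Lie algebra $\fu$, for example the negative of the Killing form, and give $G$ the corresponding bi-invariant metric. The centralizer of $g\in G$ in $U$ is written $U_g$, with Lie algebra $\fu_g$. It is connected \cite[Theorem 3.4]{Bo}.

A component of $G$ is a copy of $U$ on which $U$ acts by twisted conjugation. We need the following standard description of the orbits (see \cite[\S2]{Me}).

\begin{prop}\label{P:alcove}
For each component of $G$ there are a Euclidean convex polytope $\Alc$, called its \emph{alcove}, and a continuous map $\delta$ from the component onto $\Alc$ whose fibers are the conjugacy classes. If $\ft$ is a maximal abelian subalgebra of $\fu_g$, then
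$$
\ft\longrightarrow\Alc:\ \zeta\longmapsto\delta(\exp(\zeta)g)
$$
is the quotient map for an affine reflection group, and it maps each closed chamber isometrically onto $\Alc$. The reflecting hyperplanes through $\zeta$ are the translates by $\zeta$ of the root hyperplanes of the centralizer of $\exp(\zeta)g$.
\end{prop}

In particular this map is piecewise affine and does not increase distances. For the identity component, $\Alc$ is the usual Weyl alcove, and $\delta(\exp\zeta)=\zeta$ for $\zeta\in\Alc$. The set $\Delta_\ell(U)\subset\Alc^\ell$ of classes in $U$ realized by representations of $\Gamma_\ell$ is a convex polytope \cite[Corollary 4.13]{MW}.

\subsection{Quasi-Hamiltonian spaces}\label{S:qham}

Let $\vartheta^L,\vartheta^R$ be the Maurer--Cartan forms and $\chi$ the Cartan 3-form of $G$. A \emph{quasi-Hamiltonian $U$-space} is a $U$-manifold $M$ with an invariant 2-form $\omega$ and an equivariant map $\mu:M\to G$ satisfying
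$$
d\omega=-\mu^*\chi\ ,\quad \imath(\xi_M)\omega=\tfrac12\langle\mu^*(\vartheta^L+\vartheta^R),\xi\rangle\ ,\quad \ker\omega\cap\ker d\mu=0\ .
$$
Here $\xi_M$ generates the action of $\exp(t\xi)$. The next two results are proved in \cite[\S\S3,7]{AMM} when $\mu$ takes values in $U$, and in \cite[Theorem 1.2 and \S4]{Me} for the other components of $G$.

\begin{thm}\label{T:amm}
If $M$ is compact and connected, then the fibers of $\mu$ are connected and $\delta(\mu(M))$ is a convex polytope.
\end{thm}

\begin{thm}\label{T:cross}
Let $g\in\mu(M)$ and $H=U_g$, and let $B$ be a small ball about $0$ in the Lie algebra $\fh$. Then $Y=\mu^{-1}(\exp(B)g)$ is an $H$-invariant submanifold. Define $\eta:Y\to B$ by $\mu=\exp(\eta)g$. Then $\omega_Y=\omega|_Y-\eta^*\varpi$ is symplectic, and $\imath(\xi_Y)\omega_Y=d\langle\eta,\xi\rangle$ for $\xi\in\fh$.
\end{thm}

The 2-form $\varpi$ on $\fh$ is, up to sign, the primitive of $\exp^*\chi$ given by the radial homotopy operator. It is therefore preserved by isometric automorphisms of $\fh$ and reversed by $\zeta\mapsto-\zeta$.

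\section{Decomposable Representations}\label{S:decomposable}

\subsection{Pairs of involutions}

Fix an involution $\sigma\in G$. Write $\tau$ for conjugation by $\sigma$, set $K=U_\sigma$, and let $\fu=\fk\oplus\fp$ be the decomposition into the $\pm1$ eigenspaces of $\tau$.

Nearby involutions $x,x'$ are conjugate. Indeed, $x'x=\exp\zeta$ with $\zeta$ small and $\Ad_x\zeta=-\zeta$, so $x'=\exp(\zeta/2)x\exp(-\zeta/2)$. Now $\sigma g\sigma=g^{-1}$ holds exactly when $g\sigma$ is an involution. Hence the components of $\{g:\sigma g\sigma=g^{-1}\}$ are the sets $Q=X'\sigma$, where $X'$ is a class of involutions. Each is compact and $K$-invariant. Each is also totally geodesic, being a component of the fixed set of an isometry. Let $Q_0$ be the component containing $1$.

\begin{lem}\label{L:skew}
Let $\xi\in\fp$, and let $\fn\subset\fu$ be a subspace preserved by $\tau$ and $\ad_\xi$. If $\ad_\xi$ vanishes on $\fn\cap\fk$, then it vanishes on $\fn$.
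\end{lem}

\begin{proof}
For $\zeta\in\fn\cap\fp$ we have $[\xi,\zeta]\in\fn\cap\fk$. Hence $|[\xi,\zeta]|^2=-\langle\zeta,[\xi,[\xi,\zeta]]\rangle=0$.
\end{proof}

The next proposition belongs to the classical theory of double cosets of symmetric subgroups (cf.\ \cite[Ch.\ VII]{H} and \cite{Ma}). We prove it in the form we need.

\begin{prop}\label{P:segment}
Let $g$ and $c$ lie in the same component $Q$. There is $\xi\in\fp\cap\fu_g$ such that $\exp(-\xi)g$ is $K$-conjugate to $c$, and such that $t\mapsto\delta(\exp(-t\xi)g)$, $0\le t\le1$, is a straight segment traversed with speed $|\xi|$.
\end{prop}

\begin{proof}
Let $g_t=\exp(-t\xi)g$, $0\le t\le1$, be a shortest geodesic in $Q$ from the $K$-orbit of $g$ to the $K$-orbit of $c$. Since it is tangent to $Q$, we have $\Ad_{g^{-1}}\xi=-\tau\xi$. It is also orthogonal to the orbit of $g$, so for all $\zeta\in\fk$,
$$
0=\langle\xi,\zeta-\Ad_g\zeta\rangle=\langle\xi+\tau\xi,\zeta\rangle\ .
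$$
As $\xi+\tau\xi\in\fk$, this gives $\tau\xi=-\xi$, and then $\Ad_g\xi=\xi$.

Fix $0<t_0<1$. Suppose that some $k\in K$ commutes with $g_{t_0}$ but does not fix $\xi$. Following $g_t$ for $t\le t_0$ and $kg_tk^{-1}$ for $t\ge t_0$ gives a path in $Q$ between the two orbits which has minimal length and a corner. This is impossible, so $\xi$ commutes with $\fk\cap\fu_{g_{t_0}}$. The algebra $\fu_{g_{t_0}}$ contains $\xi$ and is $\tau$-invariant. By Lemma \ref{L:skew}, $\xi$ is central in it.

Choose a maximal abelian subalgebra $\ft\subset\fu_g$ containing $\xi$. By Proposition \ref{P:alcove}, every reflecting hyperplane through $-t_0\xi$ contains the whole line $\R\xi$. Since $t_0$ was arbitrary, the segment from $0$ to $-\xi$ lies in one closed chamber, and it is mapped isometrically to $\Alc$.
\end{proof}

\begin{cor}\label{C:pairs}
\begin{enumerate}
\item Let $X',X''$ be classes of involutions. Two pairs in $X'\times X''$ are conjugate if and only if their products are conjugate.
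\item $\delta(Q)$ is a convex polytope for every component $Q$.
\item Let $\fa\subset\fp$ be a maximal abelian subspace. Choose a maximal abelian subalgebra of $\fu$ containing $\fa$, and a Weyl chamber in it which meets $\fa$ in a restricted Weyl chamber $\fa_+$. For the corresponding alcove, $\delta(Q_0)=\Alc\cap\fa$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), we may assume that both pairs have second entry $\sigma$. Their products $g,c$ then lie in $Q=X'\sigma$. If $\delta(g)=\delta(c)$, then $\xi=0$ in Proposition \ref{P:segment}, so the pairs are conjugate under $K$.

Convexity in (2) is immediate from the proposition. Fix $g\in Q$ and a maximal abelian subspace $\fa_g$ of $\fp\cap\fu_g$. Every element of $\fp\cap\fu_g$ is conjugate into $\fa_g$ under $K\cap U_g$. Hence $\delta(Q)$ is the image of a large cube in $\fa_g$ under a piecewise affine map. A convex finite union of polytopes is a polytope.

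For (3), take $g=1$ and conjugate $-\xi$ into $\fa_+$. Then $\delta(\exp(-t\xi))=-t\xi$ for small $t\geq0$, and so for all $t\in[0,1]$. Thus $\delta(c)\in\fa$. Conversely, $\exp\fa\subset Q_0$.
\end{proof}

The class of $\sigma$ is the symmetric space $U/K$, a point $x=uK$ corresponding to $\sigma_x=u\sigma u^{-1}$. By (1) and (3), the \emph{vector valued distance} $\delta(\sigma_x\sigma_y)\in\Alc\cap\fa$ is a complete invariant of the pair $(x,y)$.

\subsection{The space of decomposable representations}\label{S:space}

Let $X_1,\ldots,X_\ell$ be classes of involutions, and let $C_s\subset X_sX_{s+1}$ be conjugacy classes. Fix $\sigma\in X_1$ and set
$$
M=C_1\times\cdots\times C_\ell\ ,\qquad \mu(g_1,\ldots,g_\ell)=g_1\cdots g_\ell\in U\ .
$$
Thus $\mu^{-1}(1)$ is the space of representations realizing $C$. A point of $M$ is determined by its partial products $w_1=1$ and $w_{s+1}=g_1\cdots g_s$, $1\le s\le\ell$. We define $\beta$ by
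\begin{equation}\label{E:beta}
w_s\longmapsto\sigma w_s^{-1}\sigma\ ,\qquad s=1,\ldots,\ell+1\ .
\end{equation}
For a single class of maximal rank, an involution of this kind was introduced in \cite{S1}.

\begin{prop}\label{P:chains}
Formula \eqref{E:beta} defines an involution of $M$ satisfying the last two conditions in \eqref{E:real}. The set
$$
\Lambda=\{m\in M^\beta:\sigma w_s\in X_s\ \text{for}\ s=1,\ldots,\ell+1\}
$$
is nonempty, open and closed in $M^\beta$, and $\mu(\Lambda)\subset Q_0$. The decomposable representations of type $X$ realizing $C$ are the conjugates of the points of $\Lambda\cap\mu^{-1}(1)$.
\end{prop}

\begin{proof}
The map $\beta$ replaces $g_s=w_s^{-1}w_{s+1}$ by $(\sigma w_s)g_s^{-1}(\sigma w_s)^{-1}$. The element $\sigma w_s$ lies in the component of $G$ containing $X_s$. Choose $a\in X_s$ and $b\in X_{s+1}$ with $ab\in C_s$. Since $a(ab)^{-1}a=ab$, conjugation by any element of that component maps $C_s^{-1}$ to $C_s$. Hence $\beta$ preserves $M$. The two conditions follow from \eqref{E:beta}, because $\mu=w_{\ell+1}$.

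A point is fixed by $\beta$ exactly when all the $\sigma_s=\sigma w_s$ are involutions, and then $g_s=\sigma_s\sigma_{s+1}$. So $\Lambda$ is open and closed in $M^\beta$. It is the set of chains $\sigma=\sigma_1,\sigma_2,\ldots,\sigma_{\ell+1}$ with $\sigma_s\in X_s$ and $\sigma_s\sigma_{s+1}\in C_s$. Such a chain can be built one step at a time, by conjugating the pair $(a,b)$ above so that $a=\sigma_s$. Finally, $\mu=\sigma\sigma_{\ell+1}$ lies in $\sigma X_1=Q_0$, and it equals $1$ exactly when the chain closes.
\end{proof}

\subsection{The symplectic structure}

The manifold $M$ is quasi-Hamiltonian as the fusion product of the classes $C_s$ (see \cite[\S\S3,6]{AMM}, and \cite[\S3]{Me} for classes outside $U$). Its 2-form is $\omega=\sum_s\Omega_s$, where
$$
\Omega_s=g_s^*\omega_{C_s}+\tfrac12\langle w_s^{-1}dw_s\wedge dg_s\,g_s^{-1}\rangle\ .
$$
If locally $g_s=ucu^{-1}$, with $c$ constant and $u$ a map to $G$, then $g_s^*\omega_{C_s}=\frac12\langle\Ad_c\alpha_u\wedge\alpha_u\rangle$, where $\alpha_u=u^{-1}du$.

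\begin{prop}\label{P:anti}
We have $\beta^*\omega=-\omega$. Hence $\beta$ is a real structure over $\sigma$.
\end{prop}

\begin{proof}
Put $v=w_su$, so that $w_s=vu^{-1}$ and $w_{s+1}=vcu^{-1}$. Then
$$
w_s^{-1}dw_s=\Ad_u(\alpha_v-\alpha_u)\ ,\qquad dg_s\,g_s^{-1}=\Ad_u(1-\Ad_c)\alpha_u\ .
$$
Using $\langle\alpha_u\wedge\alpha_u\rangle=0$, we find
$$
\Omega_s=\tfrac12\langle\alpha_v\wedge(1-\Ad_c)\alpha_u\rangle\ .
$$
By \eqref{E:beta}, $\beta$ replaces $(u,v,c)$ by $(\sigma v,\sigma u,c^{-1})$. Therefore
$$
\beta^*\Omega_s=\tfrac12\langle\alpha_u\wedge(1-\Ad_{c^{-1}})\alpha_v\rangle=\tfrac12\langle(1-\Ad_c)\alpha_u\wedge\alpha_v\rangle=-\Omega_s\ .\qedhere
$$
\end{proof}

\section{Deformations of Real Points}\label{S:deformation}

\subsection{The real convexity theorem}\label{S:convexity}

In this subsection $M$, $\beta$, $L$ and $Q$ are as in Theorem \ref{T:convex}. Since $K$ is connected, it preserves $L$.

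Let $g\in Q$, and let $H$, $Y$, $\eta$ be given by Theorem \ref{T:cross}. As $\tau(g)=g^{-1}$, the group $H$ is $\tau$-invariant. For $\zeta\in\fh$ we have $\sigma(\exp(\zeta)g)^{-1}\sigma=\exp(-\tau\zeta)g$. It follows that $\beta$ preserves $Y$, and that
\begin{equation}\label{E:local}
\eta\circ\beta=-\tau\circ\eta\ ,\qquad \beta^*\omega_Y=-\omega_Y\ .
\end{equation}
For $\xi\in\fh\cap\fp$, the function $f=\langle\xi,\eta\rangle$ is therefore $\beta$-invariant. It is the Hamiltonian for a one-parameter subgroup of a compact torus. Hence it is a Morse--Bott function, and its critical set is the zero set of $\xi_Y$.

\begin{lem}\label{L:hessian}
Let $\xi\in\fh\cap\fp$, and suppose that $2f+|\eta|^2\geq0$ on $L\cap Y$. Then every $m\in L\cap\eta^{-1}(0)$ is a critical point of $f$ on $Y$, with positive semidefinite Hessian.
\end{lem}

\begin{proof}
The set $L\cap Y$ is open in $Y^\beta$, and $m$ is a minimum of $2f+|\eta|^2$ on it. So $df_m$ vanishes on the $+1$ eigenspace of $\beta$ in $T=T_mY$. It vanishes on the $-1$ eigenspace because $f$ is $\beta$-invariant. Thus $m$ is critical, which means that $\xi$ lies in the stabilizer algebra $\fh_m$.

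The same argument applies at the points $\exp(t\zeta)\cdot m$ for $\zeta\in\fh\cap\fk$, since they also lie in $L\cap\eta^{-1}(0)$. Hence $\Ad_{\exp(-t\zeta)}\xi\in\fh_m$ for all $t$, and so $[\xi,\zeta]\in\fh_m$. Let $\fn$ be the orthogonal complement of $\fh_m$ in $\fh$. It is preserved by $\tau$ and by $\ad_\xi$. For $\zeta\in\fn\cap\fk$ we get $[\xi,\zeta]\in\fn\cap\fh_m=0$. By Lemma \ref{L:skew}, $\ad_\xi$ vanishes on $\fn$.

Let $A$ be the endomorphism of $T$ given by the action of $\xi$. The moment map condition shows that $d\eta_m$ takes values in $\fn$. By equivariance,
\begin{equation}\label{E:vanish}
d\eta_m\circ A=\ad_\xi\circ\, d\eta_m=0\ .
\end{equation}
Choose an inner product on $T$ invariant under the compact group generated by $H_m$ and $\beta$. The polar decomposition of $\omega_Y$ gives a compatible complex structure $J$ which commutes with $A$ and anticommutes with $\beta$. The Hessian of $f$ is $q(v,v')=\omega_Y(Av,v')$. It is invariant under both $J$ and $\beta$, and its kernel is $\ker A$. Moreover $T=\ker A\oplus\im A$, and both summands are preserved by $J$ and $\beta$.

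Let $v\in\im A$ be fixed by $\beta$, and take a curve in $L\cap Y$ through $m$ with velocity $v$. The second derivative of $2f+|\eta|^2$ along this curve is $2q(v,v)+2|d\eta_m(v)|^2$. By \eqref{E:vanish} and the hypothesis, $q(v,v)\geq0$. A general element of $\im A$ has the form $v_1+Jv_2$, with $v_1,v_2\in\im A$ fixed by $\beta$. The two eigenspaces of $\beta$ are $q$-orthogonal, so
$$
q(v_1+Jv_2,v_1+Jv_2)=q(v_1,v_1)+q(v_2,v_2)\geq0\ .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:convex}]
Let $c\in\mu(M)\cap Q$. Choose $m\in L$ minimizing $|\delta(\mu(m))-\delta(c)|$, and set $g=\mu(m)$. Let $\xi\in\fp\cap\fu_g$ be given by Proposition \ref{P:segment}, so that the minimum value is $|\xi|$. If $\xi=0$, then $c$ is $K$-conjugate to $g$, and so $c\in\mu(L)$. We assume $\xi\neq0$ and derive a contradiction, using the cross-section $Y$ at $g$ and the function $f=\langle\xi,\eta\rangle$.

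Given $y\in Y$, let $\eta_0$ be a point of the adjoint $H$-orbit of $\eta(y)$ minimizing $|\xi+\eta_0|$. Then $\langle\xi,[\zeta,\eta_0]\rangle=0$ for all $\zeta\in\fh$, so $\xi$ and $\eta_0$ lie in a common maximal abelian subalgebra of $\fh$. By Proposition \ref{P:alcove},
$$
|\delta(\mu(y))-\delta(c)|=|\delta(\exp(\eta_0)g)-\delta(\exp(-\xi)g)|\leq|\xi+\eta_0|\leq|\xi+\eta(y)|\ .
$$
If $y\in L$, the left side is at least $|\xi|$. Squaring, we obtain $2f+|\eta|^2\geq0$ on $L\cap Y$. By Lemma \ref{L:hessian}, $m$ is a critical point of $f$ of index zero.

Let $N$ be the union of those components of the critical set of $f$ which have index zero and on which $f=0$. It is closed in $Y$. By the Morse--Bott lemma, it has an open neighborhood $W$ such that $f>0$ on $W\setminus N$. The function $f$ vanishes on the fiber $F=\mu^{-1}(g)=\eta^{-1}(0)$. So $F\cap N=F\cap W$ is open and closed in $F$, and it contains $m$. By Theorem \ref{T:amm}, $F$ is connected. Hence $F\subset W$.

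On the other hand, $\delta(\exp(-t\xi)g)$ lies on the segment from $\delta(g)$ to $\delta(c)$. By Theorem \ref{T:amm} again, $\exp(-t\xi)g\in\mu(M)$ for $0\le t\le1$. Thus for small $t>0$ there is $y_t\in Y$ with $\eta(y_t)=-t\xi$. Since $M$ is compact, the $y_t$ accumulate on $F$ as $t\to0$, so some of them lie in $W$. But $f(y_t)=-t|\xi|^2<0$, a contradiction.

This proves that $\mu(L)=\mu(M)\cap Q$. As $\mu(M)$ is invariant under conjugation, $\delta(\mu(L))=\delta(\mu(M))\cap\delta(Q)$. This is a convex polytope by Theorem \ref{T:amm} and Corollary \ref{C:pairs} (2).
\end{proof}

\begin{cor}\label{C:closed}
In the setting of Section \ref{S:space}, if $\mu^{-1}(1)\neq\emptyset$ then $\Lambda\cap\mu^{-1}(1)\neq\emptyset$.
\end{cor}

\begin{proof}
By Propositions \ref{P:chains} and \ref{P:anti}, Theorem \ref{T:convex} applies to any component of $\Lambda$, with $Q=Q_0$.
\end{proof}

\subsection{Irreducible representations}\label{S:irr}

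We keep the notation of Section \ref{S:space}. Let $Z$ be the subgroup of the center of $U$ which commutes with all the $C_s$. It is finite and acts trivially on $M$. The irreducible representations form the open set $P\subset\mu^{-1}(1)$ of points with stabilizer $Z$. The quotient $\Rep_C^{irr.}=P/U$ is a symplectic manifold \cite[\S5]{AMM}.

We use the local normal form for the Hamiltonian $U$-space given by Theorem \ref{T:cross} at $g=1$. Let $m\in\mu^{-1}(1)$ have stabilizer $S$. There is a unitary $S$-module $V$, with quadratic moment map $\phi$, such that a neighborhood of $U\cdot m$ in $\mu^{-1}(1)$ is equivariantly identified with a neighborhood of $U\times_S\{0\}$ in $U\times_S\phi^{-1}(0)$. If $\beta(m)=m$, then in view of \eqref{E:local} the identification can be chosen so that $\beta[u,v]=[\tau(u),\bar v]$ (see \cite[\S7]{OS}). Here $v\mapsto\bar v$ is an antiunitary involution of $V$, with $\overline{hv}=\tau(h)\bar v$ for $h\in S$.

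We also use the Kempf--Ness theory (see \cite{Sw}). An orbit of the complexification $S^\C$ in $V$ is closed if and only if it meets $\phi^{-1}(0)$. The stabilizer in $S^\C$ of a point of $\phi^{-1}(0)$ is the complexification of its stabilizer in $S$. The natural map $\phi^{-1}(0)/S\to V/\!/S^\C$ is a homeomorphism.

\begin{prop}\label{P:dense}
If $P\neq\emptyset$, then $\Lambda\cap P$ is dense in $\Lambda\cap\mu^{-1}(1)$.
\end{prop}

\begin{proof}
In the local model at any $m\in\mu^{-1}(1)$, let $V'\subset V$ be the set of points whose $S^\C$-orbit is closed and whose stabilizer in $S^\C$ is $Z$. It is Zariski open, and it is a union of fibers of $V\to V/\!/S^\C$. The irreducible representations near $m$ correspond to $V'\cap\phi^{-1}(0)$. If $V'\neq\emptyset$, then its image in $V/\!/S^\C$ is dense, so $V'\cap\phi^{-1}(0)$ is dense in $\phi^{-1}(0)$. This shows that the closure of $P$ is open in $\mu^{-1}(1)$. Since $\mu^{-1}(1)$ is connected, $P$ is dense in it. Hence $V'\neq\emptyset$ at every $m$.

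Now let $m\in\Lambda\cap\mu^{-1}(1)$. The real form $V_\R=\{v:\bar v=v\}$ is Zariski dense, so it contains a point $v\in V'$. As in \cite{RS}, let $v_0$ be a point of least norm in the closed set $S^\C v\cap V_\R$. Let $\mathfrak s$ be the Lie algebra of $S$. For $\zeta\in\mathfrak s\cap\fp$, the group $\exp(it\zeta)$ preserves $V_\R$. Differentiating $|\exp(it\zeta)v_0|^2$ at $t=0$ gives $\langle\phi(v_0),\zeta\rangle=0$. For $\zeta\in\mathfrak s\cap\fk$ the same equation holds, because $v_0$ and $\zeta v_0$ lie in the Lagrangian subspace $V_\R$. Thus $\phi(v_0)=0$. For small $\varepsilon>0$ the points $[1,\varepsilon v_0]$ are irreducible and fixed by $\beta$, and they tend to $m$ as $\varepsilon\to0$. They lie in $\Lambda$ because $\Lambda$ is open in $M^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:irr}]
By Corollary \ref{C:closed} and Proposition \ref{P:dense}, $\Lambda\cap P\neq\emptyset$. By Proposition \ref{P:anti}, $\beta$ induces an antisymplectic involution of $P/U$, whose fixed set is a closed Lagrangian submanifold. The image of $\Lambda\cap P$ lies in this fixed set, and it is closed because $\Lambda$ is compact. It is also open there. Indeed, a small $\beta$-invariant slice through $m\in\Lambda\cap P$ maps diffeomorphically onto an open subset of $P/U$, compatibly with the involutions, and its fixed points near $m$ lie in $\Lambda$. So the image is a union of components of the fixed set. By Proposition \ref{P:chains}, it consists of the irreducible decomposable representations of type $X$.
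\end{proof}

\section{Proof of the Main Theorem}\label{S:proof}

We treat simply connected compact groups and vector groups separately, and then pass to a covering.

\begin{prop}\label{P:sc}
Let $G$ be a Lie group whose identity component is compact and simply connected. Suppose $(a_s,b_s)\in X_s\times X_{s+1}$ and $a_1b_1\cdots a_\ell b_\ell=1$. Then there is a polygon with $(\sigma_s,\sigma_{s+1})$ conjugate to $(a_s,b_s)$ for every $s$.
\end{prop}

\begin{proof}
Let $C_s$ be the class of $a_sb_s$. Corollary \ref{C:closed} and Proposition \ref{P:chains} give a polygon with $\sigma_s\sigma_{s+1}\in C_s$. The pairs are conjugate by Corollary \ref{C:pairs} (1).
\end{proof}

Let $D$ be the free product of $\ell$ groups of order two, with generators $d_1,\ldots,d_\ell$.

\begin{lem}\label{L:flat}
Let $D$ act orthogonally on a Euclidean space $\fz$, and let $X_s$ be the class of $d_s$ in $\fz\rtimes D$. Suppose $b_s\in X_{s+1}$ and $d_1b_1\cdots d_\ell b_\ell=1$. Then there is a polygon with $(\sigma_s,\sigma_{s+1})$ conjugate to $(d_s,b_s)$ for every $s$.
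\end{lem}

\begin{proof}
Let $\fz_s$ be the $-1$ eigenspace of $d_s$, with orthogonal projection $P_s$, and set $E_s=\fz_s\cap\fz_{s+1}$. Then $X_s=\{(v,d_s):v\in\fz_s\}$, and conjugation by $y\in\fz$ adds $2P_sy$ to $v$. The image of $y\mapsto(P_sy,P_{s+1}y)$ in $\fz_s\oplus\fz_{s+1}$ has orthogonal complement $\{(e,-e):e\in E_s\}$. So the orbit of a pair $((v,d_s),(v',d_{s+1}))$ is determined by the projection of $v'-v$ to $E_s$.

Write $b_s=(y_s,d_{s+1})$. We must find $v_s\in\fz_s$ with $v_{s+1}-v_s-y_s\perp E_s$ for all $s$. By duality, it suffices to show that $\sum\langle e_s,y_s\rangle=0$ whenever $e_s\in E_s$ and $\sum\langle e_s,v_{s+1}-v_s\rangle$ vanishes identically. For such $e_s$, the difference $e_{s-1}-e_s$ lies in $\fz_s$ and is orthogonal to it. Hence all the $e_s$ equal one vector $e$, and $d_se=-e$ for every $s$. Now $d_sb_s=(d_sy_s,d_sd_{s+1})$, and $d_sd_{s+1}$ fixes $e$. Pairing $e$ with the translation part of $d_1b_1\cdots d_\ell b_\ell=1$ gives $\sum\langle e,y_s\rangle=0$.
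\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The conditions in (1) are clearly necessary. They are sufficient by Proposition \ref{P:sc}, applied to factorizations $\rho(\gamma_s)=a_sb_s$. In (2), a polygon gives the pairs $(a_s,b_s)=(\sigma_s,\sigma_{s+1})$, and constant paths show that these are unobstructed.

Conversely, let $(a_s,b_s)\in O_s$ be unobstructed, and choose paths $b_s(t)$ making \eqref{E:loop} contractible. The universal cover of $U$ is $\widetilde U=\fz\times U'$, where $\fz$ is the center of $\fu$ and $U'$ is compact and simply connected. Let $d_s$ act on $\widetilde U$ by the lift of conjugation by $a_s$. This action preserves both factors, and it is orthogonal on $\fz$ for any $G$-invariant inner product. The covering map extends to a homomorphism $\widetilde G=\widetilde U\rtimes D\to G$ with $d_s\mapsto a_s$.

Let $\widetilde X_s$ be the class of $d_s$ in $\widetilde G$. The map $\widetilde X_s\to X_s$ is a covering, since the two centralizers have the same Lie algebra. Lift $b_s(t)$ to a path $\tilde b_s(t)$ in $\widetilde X_{s+1}$ ending at $d_{s+1}$. The path $d_1\tilde b_1(t)\cdots d_\ell\tilde b_\ell(t)$ lies in $\widetilde U$, ends at $1$, and covers \eqref{E:loop}. Hence it also begins at $1$.

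Each $\widetilde X_s$ is the product of its images in $\fz\rtimes D$ and $U'\rtimes D$, and the action of $\widetilde U$ is the product action. Applying Lemma \ref{L:flat} to the first factor and Proposition \ref{P:sc} to the second, we obtain a polygon in $\widetilde G$ whose consecutive pairs are conjugate to $(d_s,\tilde b_s(0))$. Its image in $G$ is the required polygon.
\end{proof}

\begin{rmk}\label{R:FW}
Suppose that $a_1$ inverts a maximal torus $T$ of $U$. Then $a_1T\subset X_1$. Every class in $\pi_1(U)$ is represented by a loop $\lambda$ in $T$, and appending the loop $a_1\lambda(t)$ to $b_\ell(t)$ changes \eqref{E:loop} by this class. So the pairs are unobstructed, whatever the other $X_s$ may be. In particular, take $G=U(n)\rtimes\Z/2$ and let every $X_s$ be the class of complex conjugation, that is, the set of Lagrangian involutions. Every unitary matrix is a product of two of these, so Theorem \ref{T:main} (2) contains \cite[Theorem 1]{FW}.
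\end{rmk}

\begin{proof}[Proof of Theorem \ref{T:sym}]
Adjoin the given automorphism $\sigma$ to $U$ to form $G=U\rtimes\Z/2$, and let every $X_s$ be the class of $\sigma$. By Corollary \ref{C:pairs} (3), a class $C_s$ lies in $X_sX_{s+1}$ exactly when $\delta(C_s)\in\Alc\cap\fa$. Now apply Theorem \ref{T:main} (1).
\end{proof}

\section{Examples}\label{S:examples}

\subsection{Angles between subspaces}

Let $G=\{g\in U(n):\det g=\pm1\}$, so that $U=SU(n)$. A subspace $V\subset\C^n$ with orthogonal projection $P_V$ gives the involution $\sigma_V=2P_V-1$. Fix $p\leq n/2$. A pair of $p$-dimensional subspaces $V,W$ is classified by its principal angles $\theta=\theta(V,W)$, where $0\leq\theta_1\leq\cdots\leq\theta_p\leq\pi/2$. The eigenvalues of $\sigma_V\sigma_W$ are the numbers $\exp(2\pi i\lambda_j(\theta))$, with
$$
\lambda(\theta)=\tfrac1\pi(\theta_p,\ldots,\theta_1,0,\ldots,0,-\theta_1,\ldots,-\theta_p)\in\R^n\ .
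$$
This vector lies in the alcove of $SU(n)$.

For $I=\{i_1<\cdots<i_k\}\subset\{1,\ldots,n\}$, let $S_I$ be the class of the Schubert variety of $k$-planes $E\subset\C^n$ with $\dim(E\cap\C^{i_j})\geq j$ for all $j$. Let $\langle\,\cdot,\cdot,\cdot\,\rangle_d$ be the Gromov--Witten invariant of degree $d$. Combining Theorem \ref{T:main} (1) with the description of $\Delta_3(SU(n))$ in \cite{AW,Be}, we obtain the answer to Klyachko's question.

\begin{thm}\label{T:angles}
There are $p$-dimensional subspaces $V_1,V_2,V_3\subset\C^n$ with $\theta(V_s,V_{s+1})=\theta^s$ for $s=1,2,3$ if and only if
$$
\sum_{s=1}^3\sum_{j\in I_s}\lambda_j(\theta^s)\leq d
$$
for all $0<k<n$, all $d\geq0$, and all $k$-element sets $I_1,I_2,I_3$ with $\langle S_{I_1},S_{I_2},S_{I_3}\rangle_d\neq0$. In particular, the possible triples $(\theta^1,\theta^2,\theta^3)$ form a convex polytope.
\end{thm}

Theorem \ref{T:main} applies equally to $\ell$ subspaces of different dimensions. Angles which are possible for each consecutive pair separately occur simultaneously if and only if the corresponding spectra are those of unitary matrices with product $1$.

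For symmetric spaces of noncompact type, the set of side lengths depends only on the Weyl group (see \cite{KLM}). Here it is not even determined by the restricted root system. The Grassmannians of $2$-planes in $\C^5$ and in $\C^6$ both have root system $BC_2$, but only the second contains three mutually orthogonal planes.

\subsection{Products of double cosets}

Pawlowski \cite{P} classified the pairs $x,y\in SU(n)$ with $KxKyK=SU(n)$ for every symmetric subgroup $K$, with the exception of $K=S(U(p)\times U(n-p))$, $p\neq n/2$. Convexity allows us to complete the list. The reduction to vertices used below also appears in \cite{P}.

\begin{thm}
Let $K=S(U(p)\times U(n-p))$, where $r=n-2p\geq0$. Then $KxKyK=SU(n)$ if and only if $x\C^p$ and $y\C^p$ make the same angles $\theta$ with $\C^p$, and
\begin{equation}\label{E:cosets}
\begin{aligned}
\theta_i+\theta_{p+1-i}&\geq\pi/2\qquad(1\leq i\leq p)\ ,\\
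\theta_i+\theta_{p+1-r-i}&\leq\pi/2\qquad(1\leq i\leq p-r)\ .
\end{aligned}
\end{equation}
\end{thm}

\begin{proof}
The equality $KxKyK=SU(n)$ says that for all $p$-planes $V,W$ there is a $p$-plane $E$ with $\theta(V,E)=\theta(\C^p,x\C^p)$ and $\theta(E,W)=\theta(\C^p,y\C^p)$. Taking $W=V$ shows that these two vectors have a common value $\theta$. Next take $W\perp V$. The compressions $A$ and $A'$ of $P_V$ and $P_W$ to $E$ both have eigenvalues $\cos^2\theta_i$. The operator $(1-A')-A$ is positive semidefinite of rank at most $r$. Weyl's inequalities give
$$
\cos^2\theta_i\leq1-\cos^2\theta_{p+1-i}\ ,\qquad 1-\cos^2\theta_{p+1-r-i}\leq\cos^2\theta_i\ ,
$$
and these are \eqref{E:cosets}.

Conversely, assume \eqref{E:cosets}. We must show that $(\theta,\theta,\varphi)$ occurs as a triple of angles for every $\varphi$. By the convexity in Theorem \ref{T:angles}, we may assume that each $\varphi_i$ is $0$ or $\pi/2$. We may also assume that each $\theta_i$ is $0$, $\pi/4$ or $\pi/2$. To see this, put $t_i=4\theta_i/\pi-1\in[-1,1]$. The remaining constraints on $\theta$ have the form $\pm t_i\leq\pm t_j$. For $0<u<1$, let $h_u(t)$ be the sign of $t$ if $|t|>u$, and $0$ otherwise. These functions are odd and nondecreasing, so they preserve the constraints. Since $t_i=\int_0^1h_u(t_i)\,du$, the vector $\theta$ is an average of solutions of the stated kind.

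Let $n_0,n_1,n_2$ be the numbers of entries of $\theta$ equal to $0$, $\pi/4$, $\pi/2$. Then \eqref{E:cosets} gives $n_0\leq n_2\leq n_0+r$. We take an orthogonal sum of the following blocks, where $e_j$ denotes an orthonormal basis.
\begin{itemize}
\item $n_0$ copies of $\C^4$, with $V=\langle e_1,e_2\rangle$, $E=\langle e_1,e_3\rangle$, and $W$ one of $\langle e_1,e_2\rangle$, $\langle e_2,e_3\rangle$, $\langle e_3,e_4\rangle$.
\item $n_1$ copies of $\C^2$, with $V=\langle e_1\rangle$, $E=\langle e_1+e_2\rangle$, and $W=\langle e_1\rangle$ or $\langle e_2\rangle$.
\item $n_2-n_0$ copies of $\C^3$, with $V=\langle e_1\rangle$, $E=\langle e_3\rangle$, and $W=\langle e_1\rangle$ or $\langle e_2\rangle$.
\end{itemize}
The total dimension is $2p+n_2-n_0\leq n$. For every choice, $\theta(V,E)=\theta(E,W)=\theta$. The angles between $V$ and $W$ are $0$ or $\pi/2$, and the number of right angles can be any integer from $0$ to $p$.
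\end{proof}

\subsection{Sharpness of the hypotheses}\label{S:sharp}

Theorem \ref{T:main} (1) fails for $G=PU(3)$, with every $X_s\simeq\C P^2$ the class of reflections in lines. Two lines at angle $\theta$ give a product with eigenvalues $e^{2i\theta},1,e^{-2i\theta}$, and its class in $PU(3)$ determines $\theta\in[0,\pi/2]$. With $z=e^{i\pi/3}$ we have
$$
\diag(z,1,z^{-1})\,\diag(z,z^{-1},1)\,\diag(1,-1,-1)=z^2\cdot 1\ .
$$
So the classes with angles $\pi/6$, $\pi/6$, $\pi/2$ are realized in $PU(3)$. They are not realized by three lines, since these angles violate the triangle inequality. The obstruction in Theorem \ref{T:main} (2) is therefore needed.

Compactness is needed as well. Let $U=SL(2,\C)$, which is simply connected, and adjoin the involution $g\mapsto(g^*)^{-1}$. Its class is hyperbolic 3-space, and two points at distance $d>0$ give a product of trace $2\cosh d$. Any three complex numbers are the traces of matrices in $SL(2,\C)$ with product $1$. Hence any three such classes are realized by a representation, whereas a decomposable one exists only if the distances satisfy the triangle inequalities. This example does not decide whether the theorem of \cite{FW} holds for Lagrangian involutions and the groups $U(p,q)$, a question we have not addressed.

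\begin{thebibliography}{AMM}

\bibitem[AMM]{AMM} A. Alekseev, A. Malkin and E. Meinrenken, Lie group valued moment maps. J. Differential Geom. 48 (1998), 445--495.

\bibitem[AW]{AW} S. Agnihotri and C. Woodward, Eigenvalues of products of unitary matrices and quantum Schubert calculus. Math. Res. Lett. 5 (1998), 817--836.

\bibitem[Be]{Be} P. Belkale, Local systems on $\mathbb P^1-S$ for $S$ a finite set. Compositio Math. 129 (2001), 67--86.

\bibitem[Bo]{Bo} A. Borel, Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes. T\^ohoku Math. J. 13 (1961), 216--240.

\bibitem[D]{D} J. J. Duistermaat, Convexity and tightness for restrictions of Hamiltonian functions to fixed point sets of an antisymplectic involution. Trans. Amer. Math. Soc. 275 (1983), 417--429.

\bibitem[EL]{EL} S. Evens and J.-H. Lu, Thompson's conjecture for real semisimple Lie groups. The breadth of symplectic and Poisson geometry, Progr. Math. 232, Birkh\"auser, 2005, 121--137.

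\bibitem[FW]{FW} E. Falbel and R. Wentworth, Eigenvalues of products of unitary matrices and Lagrangian involutions. Topology 45 (2006), 65--99.

\bibitem[H]{H} S. Helgason, ``Differential Geometry, Lie Groups, and Symmetric Spaces,'' Academic Press, 1978.

\bibitem[KLM]{KLM} M. Kapovich, B. Leeb and J. Millson, Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity. J. Differential Geom. 81 (2009), 297--354.

\bibitem[Ki]{Ki} F. Kirwan, Convexity properties of the moment mapping, III. Invent. Math. 77 (1984), 547--552.

\bibitem[Kl]{Kl} A. Klyachko, Vector bundles, linear representations, and spectral problems. Proceedings of the ICM (Beijing, 2002), Vol. II, 599--613; arXiv:math/0304325.

\bibitem[Ma]{Ma} T. Matsuki, Double coset decompositions of reductive Lie groups arising from two involutions. J. Algebra 197 (1997), 49--91.

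\bibitem[Me]{Me} E. Meinrenken, Convexity for twisted conjugation. Math. Res. Lett. 24 (2017), 1797--1818; arXiv:1512.09000.

\bibitem[MW]{MW} E. Meinrenken and C. Woodward, Hamiltonian loop group actions and Verlinde factorization. J. Differential Geom. 50 (1998), 417--469.

\bibitem[OS]{OS} L. O'Shea and R. Sjamaar, Moment maps and Riemannian symmetric pairs. Math. Ann. 317 (2000), 415--457.

\bibitem[P]{P} B. Pawlowski, Large products of double cosets for symmetric subgroups. Preprint (2026), arXiv:2604.07850.

\bibitem[RS]{RS} R. Richardson and P. Slodowy, Minimum vectors for real reductive algebraic groups. J. London Math. Soc. 42 (1990), 409--429.

\bibitem[S1]{S1} F. Schaffhauser, Representations of the fundamental group of an $l$-punctured sphere generated by products of Lagrangian involutions. Canad. J. Math. 59 (2007), 845--879.

\bibitem[S2]{S2} F. Schaffhauser, A real convexity theorem for quasi-hamiltonian actions. Preprint (2007), arXiv:0705.0858.

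\bibitem[S3]{S3} F. Schaffhauser, Decomposable representations and Lagrangian submanifolds of moduli spaces associated to surface groups. Math. Ann. 342 (2008), 405--447.

\bibitem[Sw]{Sw} G. Schwarz, The topology of algebraic quotients. Topological methods in algebraic transformation groups, Progr. Math. 80, Birkh\"auser, 1989, 135--151.

\bibitem[TW]{TW} C. Teleman and C. Woodward, Parabolic bundles, products of conjugacy classes and Gromov--Witten invariants. Ann. Inst. Fourier 53 (2003), 713--748.

\end{thebibliography}

\end{document}
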